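\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Add}[2]{\mathrm{Add}({#1},{#2})}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\LO}{\mathrm{LO}_\kappa}
\newcommand{\DLO}{\mathrm{DLO}_\kappa}
\newcommand{\SSS}{\mathbf{\Sigma}^1_1}
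\newcommand{\CCC}{\mathbb{C}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\WWW}{\mathbb{W}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{\restriction}

\title{Embeddings of Linear Orders in Generalized Baire Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motto Ros asked whether embeddability between linear orders of size $\kappa$ is a complete $\SSS$-quasi-order, both for weakly compact cardinals $\kappa$ and for other uncountable regular cardinals. We answer both parts of this question. We prove that (i) the relation is complete whenever $\kappa$ is weakly compact; (ii) its completeness at $\omega_1$ is independent of $\ZFC+\mathrm{GCH}$; and (iii) if $\kappa^{{<}\kappa}=\kappa$, then, after adding $\kappa^+$ Cohen subsets of $\kappa$, both its completeness and the completeness of bi-embeddability are equivalent to a strengthening of the tree property at $\kappa$. The negative results rest on the method of L\"ucke and Schlicht of forcing with ${<}\kappa$-closed trees of witnesses.
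\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section:Intro}

Throughout this paper, $\kappa$ is an uncountable cardinal satisfying $\kappa^{{<}\kappa}=\kappa$. The \emph{generalized Baire space} ${}^\kappa\kappa$ carries the topology generated by the sets $N_s=\Set{x\in{}^\kappa\kappa}{s\subseteq x}$ for $s\in{}^{{<}\kappa}\kappa$. The \emph{$\kappa$-Borel sets} are generated from the open sets by complements and unions of length $\kappa$, and the \emph{$\SSS$-sets} are the projections of closed sets. A \emph{reduction} of a relation $R$ to a relation $S$ is a function $F$ such that $x\mathrel{R}y$ is equivalent to $F(x)\mathrel{S}F(y)$. A $\SSS$-quasi-order is \emph{complete} if every $\SSS$-quasi-order on ${}^\kappa\kappa$ has a $\kappa$-Borel reduction to it. Complete $\SSS$-equivalence relations are defined in the same way.

Let $\LO$ be the space of linear orders with underlying set $\kappa$, viewed as a subspace of ${}^\kappa 2$, and let $\DLO$ be the subspace of dense orders without endpoints. We write $K\preceq L$ if $K$ embeds into $L$, and $K\equiv L$ if $K\preceq L\preceq K$. Both relations are $\SSS$. The following results form the background of our work.

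\begin{itemize}
 \item Embeddability between countable graphs is a complete analytic quasi-order \cite{LR}. Embeddability between countable linear orders is far from complete, because it is a well-quasi-order by Laver's theorem \cite{Laver}.
 \item Embeddability between graphs of size $\kappa$ is complete. This was shown by Motto Ros \cite{MottoRos} for weakly compact $\kappa$, and by Calderoni, Mildenberger and Motto Ros \cite{CMM} in general.
 \item Laver's theorem fails for uncountable orders. For example, Baumgartner \cite{Baumgartner} obtained large families of incomparable orders from stationary sets.
\end{itemize}

These facts led Motto Ros to the following problem. It is \cite[Question 11.3]{MottoRos} and reappears as \cite[Question 3.49]{KLLS}.

\begin{question}\label{question:Main}
 Is the quasi-order $\preceq$ on $\DLO$ complete if $\kappa$ is weakly compact? Is it complete for other regular cardinals $\kappa$?
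\end{question}

The closest earlier work is due to Hyttinen, Kulikov and Moreno \cite{HKM}. If $\lambda^\omega<\kappa$ for all $\lambda<\kappa$, then they reduce inclusion modulo the non-stationary ideal, restricted to the ordinals of countable cofinality, to $\preceq$. They conclude that the answer is positive in $\LL$, unless $\kappa$ is the successor of a cardinal of countable cofinality. Fernandes, Moreno and Rinot \cite{FMR} derived the completeness of this inclusion relation from a diamond principle that can also be forced. As far as we know, neither part of the question had been decided, and no model with a negative answer was known for any uncountable $\kappa=\kappa^{{<}\kappa}$.

We will see that the first part has a positive answer and that the second part is independent of $\ZFC$. The rest of this section contains the statements of our results.

\subsection{Trees with local branches}

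Fix a continuous increasing sequence $\seq{H_\delta}{\delta<\kappa}$ of sets of size less than $\kappa$ whose union is $\HH(\kappa)$. Any two such sequences agree on a club, and every function from a finite power of $\HH(\kappa)$ to $\HH(\kappa)$ preserves $H_\delta$ for club many $\delta$. All trees below are subsets of $\HH(\kappa)$ of height at most $\kappa$, possibly with several roots. A \emph{cofinal branch} is a chain that meets the $\alpha$-th level for every $\alpha<\kappa$. A \emph{tree of sequences} is a set of sequences that is closed under initial segments.

\begin{definition}
 A tree $T$ \emph{has local branches} if, for club many $\delta<\kappa$, some chain contained in $T\cap H_\delta$ meets all levels below $\delta$. The principle $\LB(\kappa)$ states that every tree with local branches has a cofinal branch.
\end{definition}

This principle is a form of the slender tree property of Wei{\ss} \cite{Weiss}. The following observations about it are standard.

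\begin{proposition}\label{proposition:LB}
 \begin{enumerate}
  \item If there is a $\kappa$-Aronszajn tree, then $\LB(\kappa)$ fails.
  \item If $\kappa$ is weakly compact, then $\LB(\kappa)$ holds.
  \item The Proper Forcing Axiom implies $\LB(\omega_2)$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 (1) For club many $\delta$, the first $\delta$ levels of the tree are contained in $H_\delta$. The predecessors of a node on level $\delta$ then form a chain as required.

 (2) If $T$ has no cofinal branch, then $\Pi^1_1$-indescribability reflects this fact about $T$ and its height function to stationarily many $\delta$ with $H_\delta=\VV_\delta$.

 (3) The axiom implies $2^{\omega_1}=\omega_2$. By \cite{VW}, it also implies that there are stationarily many $M\prec\HH(\omega_3)$ with $\omega_1\subseteq M$ and $\vert M\vert=\omega_1$ that are \emph{guessing}: if $d$ is a subset of an element of $M$ and $d\cap z\in M$ for all countable $z\in M$, then $d\cap M=d'\cap M$ for some $d'\in M$. Let $T$ have local branches and pick such a model containing $T$, the sequence of the sets $H_\delta$ and the relevant club. Set $\delta=M\cap\omega_2$ and let $d\subseteq T\cap H_\delta=T\cap M$ be a chain whose members occupy exactly the levels below $\delta$. The intersection of $d$ with a countable set $z\in M$ is definable from $z$ and one element of $d$. Hence $d=d'\cap M$ for some $d'\in M$, and $d'$ is a cofinal branch by elementarity.
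\end{proof}

\subsection{Cardinals at which embeddability is complete}

Given sequences $Y=\seq{Y_\delta}{\delta<\kappa}$ and $Y'=\seq{Y'_\delta}{\delta<\kappa}$ of subsets of $\kappa$, write $Y\sqsubseteq Y'$ if $Y_\delta\subseteq Y'_\delta$ for club many $\delta$. We regard such sequences as subsets of $\kappa\times\kappa$, and hence as elements of ${}^\kappa2$. The next two results are proved in Section \ref{section:Inclusion}.

\begin{theorem}\label{theorem:Inclusion}
 There is a continuous reduction of $\sqsubseteq$ to the relation $\preceq$ on $\DLO$.
\end{theorem}

\begin{theorem}\label{theorem:Positive}
 If $\LB(\kappa)$ holds, then every $\SSS$-quasi-order on ${}^\kappa\kappa$ has a continuous reduction to the relation $\preceq$ on $\DLO$.
\end{theorem}

\begin{corollary}\label{corollary:Positive}
 The quasi-order $\preceq$ on $\DLO$ is complete in each of the following cases.
 \begin{enumerate}
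  \item $\kappa$ is weakly compact.
  \item The Proper Forcing Axiom holds and $\kappa=\omega_2$.
  \item $\VV=\LL$ and $\kappa$ is any uncountable regular cardinal.
 \end{enumerate}
\end{corollary}

\begin{proof}
 The first two cases follow from Proposition \ref{proposition:LB} and Theorem \ref{theorem:Positive}. If $\VV=\LL$, then inclusion of subsets of $\kappa$ modulo the non-stationary ideal is complete by \cite[Theorem 4.1]{HKM}. This relation is the restriction of $\sqsubseteq$ to sequences of subsets of $\{0\}$, so Theorem \ref{theorem:Inclusion} applies.
\end{proof}

\subsection{Models in which embeddability is not complete}

Using a bijection between $\kappa$ and ${}^{{<}\kappa}\kappa$, we identify ${}^\kappa\kappa$ with the space of all functions $x:\kappa\longrightarrow{}^{{<}\kappa}\kappa$. Limit ordinals are always nonzero. Consider the nonempty $\SSS$-set
\begin{equation*}
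 A ~ = ~ \Set{x}{\exists y\in{}^\kappa\kappa ~ \text{ such that $x(\delta)\neq y\rest\delta$ for all limit ordinals $\delta<\kappa$}}.
\end{equation*}
Call $L\in\LO$ \emph{universal} if every element of $\LO$ embeds into it. Our main theorem, proved in Section \ref{section:Embeddings}, shows that it can be impossible to reduce $A$ to the bi-embeddability class of a non-universal order.

\begin{theorem}\label{theorem:Negative}
 Let $G$ be $\Add{\kappa}{\kappa^+}$-generic over $\VV$ and assume that $\LB(\kappa)$ fails in $\VV[G]$. Then the following holds in $\VV[G]$. If $L\in\LO$ is not universal and $F:{}^\kappa\kappa\longrightarrow\LO$ is a $\kappa$-Borel function with $F(x)\equiv L$ for all $x\in A$, then $F(x)\equiv L$ for some $x\notin A$.
\end{theorem}

Together with Theorem \ref{theorem:Positive}, this determines exactly when completeness holds in these extensions.

\begin{corollary}\label{corollary:Equivalence}
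 In an $\Add{\kappa}{\kappa^+}$-generic extension, the following statements are equivalent.
 \begin{enumerate}
  \item $\LB(\kappa)$ holds.
  \item The quasi-order $\preceq$ on $\DLO$ is complete.
  \item The quasi-order $\preceq$ on $\LO$ is complete.
  \item The equivalence relation $\equiv$ on $\LO$ is complete.
 \end{enumerate}
\end{corollary}

\begin{proof}
 Theorem \ref{theorem:Positive} shows that (1) implies (2), and (2) clearly implies (3). A reduction of an equivalence relation to $\preceq$ is also a reduction to $\equiv$, so (3) implies (4).

 The space $2\times{}^\kappa\kappa$ is homeomorphic to ${}^\kappa\kappa$. Let $E$ be the $\SSS$-equivalence relation on it whose classes are $\{0\}\times A$, $\{1\}\times A$ and the remaining singletons. Assume that $F$ is a $\kappa$-Borel reduction of $E$ to $\equiv$, and pick $x_0\in A$. Any two universal orders are bi-embeddable, so $L=F(i,x_0)$ is not universal for some $i<2$. Since $F(i,x)\equiv L$ holds exactly for $x\in A$, Theorem \ref{theorem:Negative} shows that $\LB(\kappa)$ holds.
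\end{proof}

Forcing with $\Add{\kappa}{\kappa^+}$ preserves $\kappa$-Aronszajn trees. Such trees exist at $\omega_1$, at every inaccessible cardinal that is not weakly compact and, in $\LL$, at every uncountable regular cardinal that is not weakly compact \cite{Jensen}. This gives the answer to the second part of Question \ref{question:Main}.

\begin{corollary}
 Assume $\VV=\LL$ and let $\kappa$ be an uncountable regular cardinal that is not weakly compact. Then $\preceq$ and $\equiv$ are complete on $\LO$ and on $\DLO$, and none of these relations is complete in an $\Add{\kappa}{\kappa^+}$-generic extension. In particular, their completeness at $\omega_1$ is independent of $\ZFC+\mathrm{GCH}$. \qed
\end{corollary}

The proof of Theorem \ref{theorem:Negative} starts from an idea of L\"ucke and Schlicht \cite{LS}. They represent sets such as the club filter as projections of ${<}\kappa$-closed trees without end nodes. Forcing with such a tree adds a point together with a witness for its membership, and yet it is just Cohen forcing. In a Cohen extension, every other $\SSS$-definition of the set must therefore compute its own witnesses from the generic one. In \cite[Section 4]{LS}, they supply one point with two mutually generic witnesses to show that the club filter need not be an injective continuous image of a closed set.

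We supply one point $x$ with a whole tree of \emph{partial} witnesses, while making sure that $x$ has no total witness. Every partial witness computes partial embeddings between $F(x)$ and $L$. Embeddings of linear orders that live on different convex sets can be pasted together, and we will show that this produces total embeddings if $L$ is not universal.

Several other ingredients have earlier sources. Trees in which one node is forbidden at each limit level were used by Mekler and Shelah \cite{MS}. Generic objects that admit witnesses along a tree without cofinal branches, but no total witness, underlie the proof by Hyttinen and Kulikov \cite{HK} that $\SSS$-sets need not be Borel$^*$. Lemma \ref{lemma:NoNewCuts} is Silver's splitting argument, and Lemma \ref{lemma:Free} is essentially due to Baumgartner \cite{Baumgartner}. The reflection of $\SSS$-relations to initial segments, used in the proof of Theorem \ref{theorem:Positive}, follows \cite{HKM}.

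\section{Inclusion on a club}\label{section:Inclusion}

For linear orders $M$ and $I$, let $M\cdot I$ denote the sum of copies of $M$ indexed by $I$, and let $M^*$ denote the reverse of $M$. Let $S^\kappa_\omega$ be the set of ordinals of cofinality $\omega$ below $\kappa$. For each $\xi\in S^\kappa_\omega$, fix a strictly increasing cofinal function $\eta_\xi:\omega\longrightarrow\xi$. Given $S\subseteq S^\kappa_\omega$, let $O(S)$ be the set $\Set{\eta_\xi}{\xi\in S}$ with the \emph{reverse} of the lexicographic order. This order contains no increasing $\omega_1$-sequence, because the coordinates of such a sequence would stabilize one after another.

If $S\subseteq S^\kappa_\omega$ is stationary, then we call a linear order \emph{$S$-free} if it contains no copy of $O(S_0)$ for any stationary $S_0\subseteq S$.

\begin{lemma}\label{lemma:Free}
 All countable orders and the orders $\kappa$, $\kappa^*$ and $O(S^\kappa_\omega\setminus S)$ are $S$-free. The class of $S$-free orders is closed under suborders, countable unions and sums indexed by $S$-free orders.
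\end{lemma}

\begin{proof}
 The statements about countable orders, $\kappa$, suborders and countable unions are immediate. Suppose that $S_0\subseteq S$ is stationary and $O(S_0)$ embeds into a sum of $S$-free orders. The summands divide $S_0$ into non-stationary sets. By Fodor's Lemma, the minima of these sets form a stationary set $S_1$. Then $O(S_1)$ embeds into the index order, which is therefore not $S$-free.

 Suppose that $\kappa^*$ or $O(S^\kappa_\omega\setminus S)$ is not $S$-free. Then there are a stationary set $S_0\subseteq S$ and a function $g$ on $S_0$ such that $\eta_\zeta<_{\mathrm{lex}}\eta_\xi$ implies $g(\zeta)<_{\mathrm{lex}}g(\xi)$, and either all values of $g$ are sequences of length one, or all are of the form $\eta_{\xi'}$ with $\xi'\notin S$. Pick $M\prec\HH(\kappa^+)$ containing $g$ and $\seq{\eta_\zeta}{\zeta\in S^\kappa_\omega}$ with $\xi=M\cap\kappa\in S_0$. Since $g$ is injective, we have $g(\xi)\notin M$. In both cases, it follows that there is a least $n$ with $g(\xi)(n)\geq\xi$. The set
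 $$X ~ = ~ \Set{\zeta\in S_0}{g(\zeta)\rest n=g(\xi)\rest n}$$
 belongs to $M$ and contains $\xi$. If $\zeta\in X\cap M$, then $g(\zeta)(n)<\xi$ and hence $\eta_\zeta<_{\mathrm{lex}}\eta_\xi$.

 Call $\rho\in{}^{m}\kappa$ \emph{wide} if $\Set{\eta_\zeta(m)}{\zeta\in X,~\rho\subseteq\eta_\zeta}$ is unbounded in $\kappa$. The sequences $\eta_\zeta\rest m$ with $\zeta\in X$ and $m<\omega$ that have no wide proper initial segment form a set of size less than $\kappa$. This set lies in $M$, so the entries of its members are bounded below $\xi$. Hence some $\eta_\xi\rest m$ is wide. By elementarity, there is $\zeta\in X\cap M$ with $\eta_\zeta\rest m=\eta_\xi\rest m$ and $\eta_\zeta(m)>\eta_\xi(m)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Inclusion}]
 Let $\Lambda$ be the sum of all ordinals $\alpha<\kappa$, indexed by $\kappa^*$. Let $D$ be the set of finite sequences from $\Lambda$, ordered lexicographically, with every sequence preceding its extensions. Then $D\cdot\alpha\preceq D\cdot\Lambda\preceq D$ for all $\alpha<\kappa$. Since $D$ is the union of the finite lexicographic powers of $\Lambda$, it contains no increasing $\kappa$-sequence and it is $S$-free for every stationary $S\subseteq S^\kappa_\omega$.

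 Fix pairwise disjoint stationary sets $S_{\delta,i}\subseteq S^\kappa_\omega$ for $\delta,i<\kappa$. Given $Y$, set $O_0(Y)=\emptyset$ and define
 $$O_\delta(Y) ~ = ~ O\Big(\bigcup_{i\in Y_\delta}S_{\delta,i}\Big)\quad(\delta>0),\qquad\quad Z_\delta ~ = ~ O\Big(\bigcup_{\beta>\delta,~i<\kappa}S_{\beta,i}\Big)\cdot D.$$
 With $\mathbb{Q}$ denoting the rationals, let
 $$K(Y) ~ = ~ \sum_{\delta<\kappa}\mathbb{Q}\cdot\big(O_\delta(Y)+Z_\delta\big).$$
 This is a dense order of size $\kappa$ without endpoints.

 \begin{claim*}
  If $Y\sqsubseteq Y'$, then $K(Y)\preceq K(Y')$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Let the club $C$ witness $Y\sqsubseteq Y'$ and let $\delta<\delta'$ be consecutive elements of $C\cup\{0\}$. Then $O_\delta(Y)\subseteq O_\delta(Y')$. Moreover, the order
  $$Z_\delta+\sum_{\delta<\beta<\delta'}\big(O_\beta(Y)+Z_\beta\big)$$
  embeds into $Z_\delta\cdot\alpha$ for some $\alpha<\kappa$, and hence into $Z_\delta$. So the part of $K(Y)$ indexed by $[\delta,\delta')$ embeds into the $\delta$-th summand of $K(Y')$. The union of these embeddings is as desired.
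 \end{proof}

 \begin{claim*}
  If $K(Y)\preceq K(Y')$, then $Y\sqsubseteq Y'$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Let $g$ be an embedding. The order $K(Y)$ contains an increasing $\kappa$-sequence, but no proper initial segment of $K(Y')$ does. Thus the range of $g$ is cofinal. For club many $\delta>0$, the images of points from the first $\delta$ summands are therefore not confined to the first $\beta$ summands for any $\beta<\delta$. For such $\delta$, the function $g$ maps the $\delta$-th summand into the part of $K(Y')$ indexed by $[\delta,\kappa)$. If $i\notin Y'_\delta$, then this part is $S_{\delta,i}$-free by Lemma \ref{lemma:Free}, and so $i\notin Y_\delta$.
 \end{proof}

 All orders $K(Y)$ are suborders of the order obtained from the constant sequence with value $\kappa$. Enumerate the latter in order type $\kappa$ and use the induced enumeration of $K(Y)$ to copy $K(Y)$ onto $\kappa$. There are $\kappa$-many points that belong to every $K(Y)$, and the membership of any other point depends on a single statement of the form $i\in Y_\delta$. Hence the resulting map into $\DLO$ is continuous.
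\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Positive}]
 Let $R$ be a $\SSS$-quasi-order. Fix a tree $T$ of triples of sequences such that $x\mathrel{R}y$ holds if and only if there is $z$ with $(x\rest\alpha,y\rest\alpha,z\rest\alpha)\in T$ for all $\alpha<\kappa$. For a limit ordinal $\delta<\kappa$, let $R_\delta$ be the least quasi-order on ${}^\delta\kappa$ that contains all pairs $(s,t)$ with
 $$\exists u\in{}^\delta\kappa~\forall\alpha<\delta~(s\rest\alpha,t\rest\alpha,u\rest\alpha)\in T\cap H_\delta.$$
 Set $Y_\delta(x)=\Set{s}{s\mathrel{R_\delta}x\rest\delta}$ for limit ordinals $\delta$, and $Y_\delta(x)=\emptyset$ otherwise. After identifying ${}^{{<}\kappa}\kappa$ with $\kappa$, we obtain a continuous map $x\mapsto Y(x)$. By Theorem \ref{theorem:Inclusion}, it is enough to show that it reduces $R$ to $\sqsubseteq$.

 Note that $Y(x)\sqsubseteq Y(y)$ holds if and only if $x\rest\delta\mathrel{R_\delta}y\rest\delta$ for club many $\delta$. This clearly follows from $x\mathrel{R}y$. Conversely, assume that it holds and that $x\neq y$. Let $T'$ be the tree whose $\alpha$-th level consists of all nonempty finite sequences $\seq{(s_i,s_{i+1},u_i)}{i<n}$ of nodes of length $\alpha$ in $T$ with $s_0=x\rest\alpha$ and $s_n=y\rest\alpha$. Sequences with the same $n$ are ordered by coordinatewise extension. Since club many $H_\delta$ are closed under finite sequences, $T'$ has local branches. A cofinal branch through $T'$ gives points $x=x_0\mathrel{R}x_1\mathrel{R}\cdots\mathrel{R}x_n=y$, and hence $x\mathrel{R}y$.
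\end{proof}

\section{Subdivisions along a tree}\label{section:Subdivisions}

This section contains the only use of the failure of $\LB(\kappa)$ in the proof of Theorem \ref{theorem:Negative}.

\begin{lemma}\label{lemma:TreeB}
 If $\LB(\kappa)$ fails, then there is a nonempty tree of sequences $B\subseteq{}^{{<}\kappa}\kappa$ without cofinal branches such that, for every $u\in B$, there are club many $\delta$ for which $u$ has an extension in $B$ of length $\delta$ with all proper initial segments in $H_\delta$.
\end{lemma}

\begin{proof}
 Let $T$ be a counterexample to $\LB(\kappa)$. We may assume that its nodes are nonzero ordinals. Let $B_0$ consist of all increasing sequences $\seq{t_\alpha}{\alpha<\gamma}$ in $T$ such that $\gamma<\kappa$ and $t_\alpha$ lies on level $\alpha$. Let $B$ consist of all sequences
 $$u_0\conc\langle0\rangle\conc u_1\conc\cdots\conc\langle0\rangle\conc u_n$$
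 with $n<\omega$ and $u_0,\ldots,u_n\in B_0$. As $\kappa$ has uncountable cofinality, a cofinal branch through $B$ would take the value $0$ only finitely often, and it would end with a cofinal branch through $T$. Given $u\in B$, we obtain the required extensions for club many $\delta$ by appending a local branch of $T$ to $u\conc\langle0\rangle$.
\end{proof}

A subset of a linear order is \emph{bounded} if it has both a lower and an upper bound. We write $J<J'$ if every point of $J$ lies below every point of $J'$. A \emph{partial embedding} is a strictly increasing partial function $g$, and $g[J]$ abbreviates $g[J\cap\dom(g)]$.

\begin{lemma}\label{lemma:Subdivision}
 Let $B$ be as in Lemma \ref{lemma:TreeB}, let $u_0\in B$, and let $X$ and $Y$ be nonempty linear orders on subsets of $\kappa$. Let $\seq{g_u}{u_0\subseteq u\in B}$ be partial embeddings from $X$ to $Y$ such that $u\subseteq u'$ implies $g_u\subseteq g_{u'}$. Assume that for all $a\in X$ and $b\in Y$ there is $\alpha<\kappa$ such that, whenever $\lh(u)\geq\alpha$, we have $a\in\dom(g_u)$ and $b'\leq_Y b\leq_Y b''$ for some $b',b''\in\ran(g_u)$.

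 Then $X$ can be partitioned into nonempty bounded convex pieces, and each piece $J$ can be assigned a bounded set $Y_J\subseteq Y$ and a node $u_J\supseteq u_0$ of $B$, such that the following statements hold.
 \begin{enumerate}
  \item If $J<J'$, then $Y_J<Y_{J'}$.
  \item $g[J]\subseteq Y_J$ for every partial embedding $g$ from $X$ to $Y$ that extends $g_{u_J}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Pick $a_*\in X$ and $u_1\supseteq u_0$ with $a_*\in\dom(g_{u_1})$, and set $b_*=g_{u_1}(a_*)$. We make $\{a_*\}$ a piece, with assigned set $\{b_*\}$ and node $u_1$. By symmetry, it remains to partition $X'=\Set{a}{a>_Xa_*}$, using subsets of $Y'=\Set{b}{b>_Yb_*}$ and extensions of $u_1$.

 First, assume that there is an increasing cofinal sequence $\seq{a_\alpha}{\alpha<\mu}$ in $X'$ with $\mu<\kappa$. Pick $u\supseteq u_1$ such that $b_\alpha=g_u(a_\alpha)$ is defined for all $\alpha<\mu$. The $\alpha$-th piece consists of all $a\in X'$ for which $\alpha$ is least with $a\leq_Xa_\alpha$. We assign to it the node $u$ and the set of all $b\in Y'$ for which $\alpha$ is least with $b\leq_Yb_\alpha$.

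 Now assume that $X'$ has cofinality $\kappa$. For $\delta<\kappa$, let $X_\delta$ be the downward closure of $X'\cap\delta$ in $X'$, and let $Y_\delta$ be the downward closure of $Y'\cap\delta$ in $Y'$. The sets $X_\delta$ form a continuous increasing sequence of bounded sets with union $X'$. Say that $u\supseteq u_1$ \emph{anchors} $\delta$ if
 $$a\in X_\delta~\Longleftrightarrow~g(a)\in Y_\delta$$
 for all partial embeddings $g\supseteq g_u$ and all $a\in X'\cap\dom(g)$. This property passes to extensions of $u$, and $u_1$ anchors $0$. If some $u$ anchors $\delta$, then $Y_\delta$ is bounded, because some $g_{u'}$ with $u'\supseteq u$ is defined at a point of $X'\setminus X_\delta$.

 \begin{claim*}
  For each $u\supseteq u_1$, there are club many $\delta$ that are anchored by an extension of $u$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Club many limit ordinals $\delta>\lh(u)$ have the following properties.
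  \begin{itemize}
   \item Some $u'\in B$ of length $\delta$ extends $u$ and has all its proper initial segments in $H_\delta$.
   \item We have $a_*,b_*\in\delta$, and for $a\in X\cap\delta$ and $b\in Y\cap\delta$, the ordinal $\alpha$ in the assumption of the lemma can be chosen below $\delta$.
   \item If $u_0\subseteq\bar{u}\in B\cap H_\delta$, then $g_{\bar{u}}[\delta]\subseteq\delta$, and every $b\in Y\cap\delta$ that satisfies $b\leq_Yg_{\bar{u}}(a)$ for some $a$ does so for some $a\in\delta$.
  \end{itemize}
  For such $\delta$ and $u'$, the map $g_{u'}$ is defined on all of $X'\cap\delta$ and sends this set to a cofinal subset of $Y'\cap\delta$. Hence $u'$ anchors $\delta$.
 \end{proof}

 Apply the claim to $u_1$, choose an anchoring node for each element of the resulting club, and apply the claim again to each of these nodes. A diagonal intersection yields a club $C$ with $0\in C$ such that any two consecutive elements $\delta<\delta'$ of $C$ are anchored by a single node. If $X_{\delta'}\setminus X_\delta$ is nonempty, then we make it a piece and assign to it this node and the set $Y_{\delta'}\setminus Y_\delta$.
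\end{proof}

\section{Families of partial witnesses}\label{section:Witnesses}

Let $\CCC$ be the tree of all sequences of length less than $\kappa$ with values in ${}^{{<}\kappa}\kappa$. As a forcing, it is a copy of $\Add{\kappa}{1}$. A sequence $v\in{}^{{<}\kappa}\kappa$ \emph{avoids} $p\in\CCC$ if $v\rest\delta\neq p(\delta)$ for all limit ordinals $\delta\leq\lh(v)$ with $\delta<\lh(p)$. Set
$$\WWW ~ = ~ \Set{(p,v)}{p\in\CCC,~\lh(v)=\lh(p),~\text{$v$ avoids $p$}}.$$
This is a ${<}\kappa$-closed tree of size $\kappa$ in which every node splits, and the projection of its set of cofinal branches is $A$. We force with $\WWW$ and write $w'\leq w$ if $w'$ extends $w$.

If $v$ avoids $p$ and $\lh(v)\leq\lh(p)$, then $(p,v')\in\WWW$ for some $v'\supseteq v$: continue $v$ with an ordinal that occurs in none of the sequences $p(\delta)$. In particular, if $(p,v)\in\WWW$, then every extension of $p\conc\langle\emptyset\rangle$ is the first coordinate of an extension of $(p,v)$. So the first coordinate of a $\WWW$-generic branch is $\CCC$-generic.

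\begin{definition}\label{definition:Approximation}
 Let $T$ be a tree of sequences. An \emph{approximation on $T$} is a pair $(p,e)$, where $p\in\CCC$ and $e$ is a function into $\WWW$ whose domain is a downward closed subset of $T$ of size less than $\kappa$. Writing $e(t)=(p_t,v_t)$, we require the following.
 \begin{enumerate}
  \item[(a)] $p_t\subseteq p$.
  \item[(b)] If $s\subsetneq t$, then $v_s\subsetneq v_t$. If $s$ and $t$ are incomparable, then so are $v_s$ and $v_t$.
  \item[(c)] If $X\subseteq\dom(e)$ is a chain, then $\bigcup_{t\in X}v_t$ avoids $p$.
 \end{enumerate}
 An approximation $(p',e')$ \emph{extends} $(p,e)$ if $p\subseteq p'$, $e\subseteq e'$ and $e'(t)$ is longer than $p$ for all $t\in\dom(e')\setminus\dom(e)$.
\end{definition}

\begin{lemma}\label{lemma:Extension}
 \begin{enumerate}
  \item The coordinatewise union of a sequence of fewer than $\kappa$ successive extensions is an approximation that extends all of them.
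  \item If $(p,e)$ is an approximation and $p\conc\langle\emptyset\rangle\subseteq p'\in\CCC$, then $(p',e)$ is an approximation extending it.
  \item Let $(p,e)$ be an approximation and let $X\subseteq\dom(e)$ be a downward closed chain. There is $w_*\in\WWW$ that extends $e(s)$ for all $s\in X$ and has the following property. Suppose that $t_0,\ldots,t_n\in T\setminus\dom(e)$ are distinct nodes whose set of proper initial segments is $X$, and that $w_0,\ldots,w_n\leq w_*$ are distinct and have the same first coordinate $p'$. Then $(p',e\cup\Set{(t_i,w_i)}{i\leq n})$ is an approximation extending $(p,e)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Only (c) needs an argument. Let $(p,e)$ be the union of the approximations $(p^i,e^i)$, let $X\subseteq\dom(e)$ be a chain, and set $v=\bigcup_{t\in X}v_t$. Fix a limit ordinal $\delta\leq\lh(v)$ and $i$ with $\delta<\lh(p^i)$. If $\delta<\lh(v_t)$ for some $t\in X$, then $v\rest\delta\neq p(\delta)$ because $e(t)\in\WWW$. Otherwise, no $e(t)$ with $t\in X$ is longer than $p^i$. Then $X\subseteq\dom(e^i)$, and (c) for $(p^i,e^i)$ applies.

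 (2) The unions in (c) have length at most $\lh(p)$, and $p'(\lh(p))=\emptyset$ is not a sequence of limit length.

 (3) Set $v=\bigcup_{s\in X}v_s$. Pick $\zeta<\kappa$ that occurs in no $p(\delta)$ and in no $v_s$ with $s\in\dom(e)$. Let $v_*$ be the extension of $v$ to length $\lh(p)+1$ with constant value $\zeta$, and set $w_*=(p\conc\langle\emptyset\rangle,v_*)$. By (c) and the choice of $\zeta$, we have $w_*\in\WWW$.

 Consider a pair as in the statement. To check (b), let $s\in\dom(e)$ be incomparable with $t_i$. Either $s$ is incomparable with an element of $X$, or $X$ has a largest element and $s$ properly extends it. In the first case, $v_s$ is incomparable with $v$. In the second, $v\subsetneq v_s$ and $v_s(\lh(v))\neq\zeta$. So $v_s$ is incomparable with $v_*$. The second coordinates of the $w_i$ are distinct and have equal length, so they are pairwise incomparable. Finally, (c) holds for chains in $\dom(e)$ by (2). Every other chain has some $t_i$ as its largest element, and then (c) holds because $w_i\in\WWW$.
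\end{proof}

A \emph{family on $T$} is the union $(x,e)$ of a directed set of approximations on $T$ such that $x$ has length $\kappa$. In this situation, every $v_t$ avoids all proper initial segments of $x$. Hence:
\begin{equation}\label{equation:CatchUp}
 \text{If $t\in\dom(e)$ and $\lh(p_t)\leq\gamma<\kappa$, then $(x\rest\gamma,v)\leq e(t)$ for some $v$.}
\end{equation}

We now bring in linear orders. A \emph{cut} is a downward closed subset of a linear order. Let $U$ be the linear order on ${}^{{<}\kappa}2$ in which all extensions of $\sigma\conc\langle0\rangle$ lie below $\sigma$ and all extensions of $\sigma\conc\langle1\rangle$ lie above $\sigma$. Every $K\in\LO$ embeds into $U$: send $a\in\kappa$ to the sequence of length $a$ whose value at $b\in a$ is $1$ exactly if $b<_Ka$. So $L\in\LO$ is universal if and only if $U\preceq L$.

\begin{lemma}\label{lemma:NoNewCuts}
 If $L\in\LO$ is not universal, then ${<}\kappa$-closed forcings add no cuts of $L$.
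\end{lemma}

\begin{proof}
 Suppose that $q_\emptyset$ forces $\dot{c}$ to be a new cut. Construct conditions $q_\sigma$ and points $l_\sigma\in L$ for $\sigma\in{}^{{<}\kappa}2$ such that the conditions decrease along the tree, $q_{\sigma\conc\langle0\rangle}\Vdash l_\sigma\notin\dot{c}$ and $q_{\sigma\conc\langle1\rangle}\Vdash l_\sigma\in\dot{c}$. If $\sigma\conc\langle0\rangle\subseteq\tau$, then $q_{\tau\conc\langle1\rangle}$ forces that $\dot{c}$ contains $l_\tau$ but not $l_\sigma$, so $l_\tau<_Ll_\sigma$. Symmetrically, $\sigma\conc\langle1\rangle\subseteq\tau$ implies $l_\sigma<_Ll_\tau$. Hence $U\preceq L$.
\end{proof}

A \emph{code} is a map that assigns to each $p\in\CCC$ a linear order $K_p$ on an ordinal less than or equal to $\kappa$, such that $K_p$ is a suborder of $K_{p'}$ whenever $p\subseteq p'$, and every $a<\kappa$ belongs to $K_p$ for a dense set of $p$. We write $K_x=\bigcup_{\gamma<\kappa}K_{x\rest\gamma}$ and let $\dot{K}$ be the $\WWW$-name for the order obtained in this way from the first coordinate of the generic branch. If $(x,e)$ is a family and $K_x\in\LO$, then \eqref{equation:CatchUp} yields:
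\begin{equation}\label{equation:Truth}
 \text{If $t\in\dom(e)$ and $e(t)\Vdash a<_{\dot{K}}b$, then $a<_{K_x}b$.}
\end{equation}

\begin{definition}
 A condition $w\in\WWW$ \emph{fixes} a $\WWW$-name $\dot{d}$ for a subset of $\kappa$ if there are no $a<\kappa$ and $w_0,w_1\leq w$ with the same first coordinate such that $w_0\Vdash a\notin\dot{d}$ and $w_1\Vdash a\in\dot{d}$.
\end{definition}

Thus, below $w$, the set $\dot{d}$ may depend on the generic point, but not on its witness. The conditions that fix $\dot{d}$ form an open set, and they also fix its complement.

\begin{lemma}\label{lemma:Fixing}
 Fix a code and a non-universal order $L\in\LO$ such that $\WWW$ forces $\dot{K}\preceq L$. If $\dot{d}$ is a $\WWW$-name for a cut of $L$ or a $\WWW$-name for a cut of $\dot{K}$, then densely many conditions fix $\dot{d}$.
\end{lemma}

\begin{proof}
 For cuts of $L$, this follows from Lemma \ref{lemma:NoNewCuts}. Let $\dot{d}$ name a cut of $\dot{K}$ and let $\dot{f}$ name an embedding of $\dot{K}$ into $L$. Suppose that no extension of $w=(p,v)$ fixes $\dot{d}$.

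 Starting from the approximation $(p,\{(\emptyset,w)\})$, we use Lemma \ref{lemma:Extension} to build a family $(x,e)$ with domain ${}^{{<}\kappa}2$ in $\kappa$ steps. Nodes of limit length are added one at a time. The two direct successors of a node $\sigma$ are added simultaneously, as follows. Extend the condition $w_*$ given by the lemma so that it decides $\dot{f}(\lh(\sigma))$ and its first coordinate $p'$ satisfies $\lh(\sigma)\in K_{p'}$. The resulting condition extends $w$ and so does not fix $\dot{d}$. We can therefore choose $a_\sigma<\kappa$ and the two new values of $e$ below it such that
 $$e(\sigma\conc\langle0\rangle)\Vdash a_\sigma\notin\dot{d}\qquad\text{and}\qquad e(\sigma\conc\langle1\rangle)\Vdash a_\sigma\in\dot{d}.$$
 Every node has fewer than $\kappa$ predecessors, so all nodes can be reached in this way.

 By construction, $K_x\in\LO$. The computation in the proof of Lemma \ref{lemma:NoNewCuts}, together with \eqref{equation:Truth}, shows that $\sigma\mapsto a_\sigma$ embeds $U$ into $K_x$. The conditions along the leftmost branch decide all values of $\dot{f}$, and by \eqref{equation:Truth} these values form an embedding of $K_x$ into $L$. Hence $L$ is universal, a contradiction.
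\end{proof}

\section{Embeddings without witnesses}\label{section:Embeddings}

We will use two standard facts about forcing. First, if a tree has a cofinal branch after ${<}\kappa$-closed forcing, then it already had one. This makes $\SSS$-statements, such as $x\in A$ and $K\preceq L$, absolute for these forcings. Second, every atomless ${<}\kappa$-closed partial order $\PPP$ of size $\kappa$ is equivalent to $\Add{\kappa}{1}$. So if $G$ is $\Add{\kappa}{\kappa^+}$-generic over $\VV$, then each condition of such a forcing $\PPP\in\VV$ lies in a $\PPP$-generic filter $H$ such that $\VV[G]$ is an extension of $\VV[H]$ by ${<}\kappa$-closed forcing.

\begin{proof}[Proof of Theorem \ref{theorem:Negative}]
 Fix $F$ and $L$ in $\VV[G]$, and let $B$ be the tree provided by Lemma \ref{lemma:TreeB} in this model. Since $F$ is $\kappa$-Borel, it is continuous on a set $Z$ that is an intersection of $\kappa$-many dense open sets, and $Z$ is dense (see \cite{FHK}). For $p\in\CCC$, let $K_p$ be the common restriction of the orders $F(x)$ with $x\in Z\cap N_p$ to the largest ordinal on which they all agree. This defines a code with $K_x=F(x)$ for all $x\in Z$.

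 By the $\kappa^+$-chain condition, we may replace $\VV$ by an intermediate model and assume that it contains $L$, $B$, the code and the dense subsets of $\CCC$ that define $Z$. Then $L$ is not universal in $\VV$, and $F(x)=K_x$ for every $x\in\VV[G]$ that is $\CCC$-generic over $\VV$. The first coordinate of a $\WWW$-generic branch is $\CCC$-generic and lies in $A$. By the two facts above, $\WWW$ forces $\dot{K}\equiv L$ over $\VV$.

 Work in $\VV$ and fix $\WWW$-names for embeddings
 $$\dot{f}:\dot{K}\longrightarrow L\qquad\text{and}\qquad\dot{h}:L\longrightarrow\dot{K}.$$
 We write ${\downarrow}X$ and ${\uparrow}X$ for the downward and upward closures of a subset $X$ of a linear order. Say that $w\in\WWW$ \emph{controls} a cut $c$ of $L$ if $w$ fixes both $\dot{f}^{-1}[c]$ and ${\downarrow}\dot{h}[c]$. By Lemma \ref{lemma:Fixing}, every cut is controlled by a dense open set of conditions. For $l,l'\in L$, write $l\sim_wl'$ if no cut controlled by $w$ contains exactly one of these points. This is an equivalence relation with convex classes. Although $L$ may have more than $\kappa$ cuts, the set $\mathcal{Q}$ of all classes of all relations $\sim_w$ has size at most $\kappa$.

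 For $Q\in\mathcal{Q}$, let $\dot{f}_Q$ name the restriction of $\dot{f}$ to $\dot{f}^{-1}[Q]$, and let $\dot{h}_Q$ name the restriction of $\dot{h}$ to $Q$. Let $\seq{D_\alpha}{\alpha<\kappa}$ list the following dense open subsets of $\WWW$, where $a,b<\kappa$ and $\dot{g}$ is any of the names $\dot{f}_Q$ and $\dot{h}_Q$.
 \begin{enumerate}
  \item[(D1)] The set of conditions that decide $\dot{f}(a)$ and $\dot{h}(a)$.
  \item[(D2)] The set of conditions that fix ${\downarrow}\ran(\dot{g})$ and ${\uparrow}\ran(\dot{g})$.
  \item[(D3)] The set of conditions that either force $b\notin{\downarrow}\ran(\dot{g})$ or, for some $a',b'<\kappa$, force that $\dot{g}(a')=b'$ and that $b\leq b'$ holds in the target order. We also include the symmetric set for ${\uparrow}\ran(\dot{g})$.
 \end{enumerate}

 Next, we define the tree that will index our partial witnesses. A \emph{round} is a sequence
 $$\langle w\rangle\conc u\conc\langle(l,l')\rangle$$
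 with $w\in\WWW$, $u\in B$, $l<_Ll'$ and $l\sim_wl'$. We regard the three kinds of entries as disjoint. A \emph{checkpoint} is a concatenation of fewer than $\kappa$ rounds whose final entries $(l_\alpha,l'_\alpha)$ satisfy $l_\alpha<_Ll'_\beta$ for all $\alpha$ and $\beta$. The empty sequence is a checkpoint, and so is the union of any chain of fewer than $\kappa$ checkpoints. Let $T$ be the tree consisting of all checkpoints $s$ and all sequences $s\conc\langle w\rangle\conc u$, where $s$ is a checkpoint, $w\in\WWW$ and $u\in B$.

 Let $\RRR$ be the set of approximations $(p,e)$ on $T$ with the following properties, ordered by extension.
 \begin{enumerate}
  \item[(d)] If $t\in\dom(e)$ and $\alpha<\lh(t)$, then $e(t)\in D_\alpha$.
  \item[(e)] For each checkpoint $s$, there is at most one $w$ with $s\conc\langle w\rangle\in\dom(e)$, and this $w$ satisfies $e(s\conc\langle w\rangle)=w$.
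 \end{enumerate}
 By Lemma \ref{lemma:Extension}, the partial order $\RRR$ is ${<}\kappa$-closed and atomless, and it has size $\kappa$. Pick an $\RRR$-generic filter $H$ over $\VV$ such that $\VV[G]$ is an extension of $\VV[H]$ by ${<}\kappa$-closed forcing. Let $(x,e)$ be the family given by $H$, and set $N=\dom(e)$. By Lemma \ref{lemma:Extension}(2), the point $x$ is $\CCC$-generic over $\VV$. So $K=K_x$ is equal to $F(x)$. We will show that $x\notin A$ and $K\equiv L$.

 \begin{claim*}
  For every checkpoint $s\in N$, there is a unique $w_s$ with $s\conc\langle w_s\rangle\in N$. If $t\in T$ is not a direct successor of a checkpoint and all proper initial segments of $t$ lie in $N$, then $t\in N$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Suppose that the domain of a condition contains $s$ but no direct successor of $s$. Apply Lemma \ref{lemma:Extension}(3) to the chain of initial segments of $s$. For every $w\leq w_*$ in $\bigcap_{\alpha\leq\lh(s)}D_\alpha$, we can then add the node $s\conc\langle w\rangle$ with value $w$. This gives existence, and uniqueness follows from (e).

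  If a condition forces all proper initial segments of $t$ into $N$, then, by closure, some extension has them all in its domain. If $t$ is still missing, then the same lemma allows us to add it with a value in $\bigcap_{\alpha<\lh(t)}D_\alpha$.
 \end{proof}

 \begin{claim*}
  The tree $N$ has no cofinal branch in $\VV[G]$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  By absoluteness, it is enough to show that $\RRR$ forces that there is no such branch. Suppose that $r_0\in\RRR$ forces $\dot{b}$ to be one. As $B$ has no cofinal branch in the extension, $\dot{b}$ is forced to consist of $\kappa$-many rounds. If $(l_\alpha,l'_\alpha)$ are their final entries, then the cut ${\downarrow}\Set{l_\alpha}{\alpha<\kappa}$ contains every $l_\alpha$ and no $l'_\alpha$. By Lemma \ref{lemma:NoNewCuts}, we may assume that $r_0$ forces this cut to be equal to some $c\in\VV$.

  Choose a descending sequence of conditions $r_n=(p^n,e^n)$ and checkpoints $s_n\in\dom(e^{n+1})\setminus\dom(e^n)$ with $r_{n+1}\Vdash s_n\subseteq\dot{b}$. Let $r$ be the union of these conditions. Then $s=\bigcup_{n<\omega}s_n$ is a checkpoint, $r\Vdash s\subseteq\dot{b}$, and the domain of $r$ contains all proper initial segments of $s$, but not $s$ itself. As in the previous proof, we can extend $r$ by adding first $s$ and then a node $s\conc\langle w\rangle$ such that $w$ controls $c$. By (e), the resulting condition forces that the round of $\dot{b}$ following $s$ starts with $w$. The two points in the final entry of this round are then $\sim_w$-equivalent, although $c$ contains exactly one of them. This is a contradiction.
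 \end{proof}

 \begin{claim*}
  The point $x$ is not an element of $A$ in $\VV[G]$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Again, it is enough to show that this is forced by $\RRR$. Suppose that $r_0$ forces $\dot{y}$ to witness that the generic point lies in $A$. By (b), the nodes $t\in N$ with $v_t\subseteq\dot{y}$ are forced to form a downward closed chain. By the proof of the previous claim, this chain has size less than $\kappa$. So we may assume that there is $\beta<\kappa$ such that $r_0$ forces $\lh(v_t)\leq\beta$ for all these nodes.

  Choose a descending sequence of conditions $r_n=(p^n,e^n)$ such that the lengths of the $p^n$ strictly increase to an ordinal $\delta>\beta$, and $r_{n+1}$ decides $\dot{y}\rest\lh(p^n)$. Their union $(\bar{p},\bar{e})$ forces $\dot{y}\rest\delta=v$ for some $v$. By the choice of $\beta$, there is no chain $X\subseteq\dom(\bar{e})$ with $v=\bigcup_{t\in X}v_t$. Hence $(\bar{p}\conc\langle v\rangle,\bar{e})$ satisfies (c) and is a condition. It forces that the value of the generic point at $\delta$ is $\dot{y}\rest\delta$, a contradiction.
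 \end{proof}

 From now on, we work in $\VV[G]$. For $t\in N$, let $f_t$ and $h_t$ be the parts of $\dot{f}$ and $\dot{h}$ decided by $e(t)$. By \eqref{equation:Truth}, these are partial embeddings from $K$ to $L$ and from $L$ to $K$, and they increase with $t$. For a checkpoint $s\in N$ and $u\in B$, write
 $$s*u ~ = ~ s\conc\langle w_s\rangle\conc u.$$
 This node lies in $N$ by the first claim. By (d), we have $e(s*u)\in D_\alpha$ whenever $\lh(u)>\alpha$. In particular, any two given points lie in the domains of $f_{s*u}$ and $h_{s*u}$ for all sufficiently long $u$.

 We construct the two embeddings by the same argument. Let $(g,X,Y)$ be either $(f,K,L)$ or $(h,L,K)$.

 \begin{claim*}
  Let $s\in N$ be a checkpoint. Then $X$ can be partitioned into nonempty convex pieces, and each piece $J$ can be assigned a set $Y_J\subseteq Y$, a node $u_J\in B$ and points $l_J\sim_{w_s}l'_J$ of $L$, such that the following statements hold.
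  \begin{enumerate}
   \item If $J<J'$, then $Y_J<Y_{J'}$.
   \item $g_t[J]\subseteq Y_J$ for all $t\in N$ that extend $s*u_J$.
   \item The interval $[l_J,l'_J]$ of $L$ contains $Y_J$ if $g=f$, and it contains $J$ if $g=h$.
  \end{enumerate}
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Set $w=w_s$ and let $t,t'\in N$ extend $s\conc\langle w\rangle$. By (e), the conditions $e(t)$ and $e(t')$ extend $w$. By \eqref{equation:CatchUp}, they have extensions whose common first coordinate is an arbitrarily long initial segment of $x$. Let $c$ be a cut controlled by $w$. We make two observations.
  \begin{itemize}
   \item If $f_t(a)$ and $f_{t'}(a)$ are defined, then both or neither lie in $c$, since $w$ fixes $\dot{f}^{-1}[c]$.
   \item If $l\in c$, $l'\notin c$ and both $a=h_t(l)$ and $a'=h_{t'}(l')$ are defined, then $a<_Ka'$. Otherwise, a sufficiently long extension of $e(t)$ as above forces $a'\in{\downarrow}\dot{h}[c]$, while $e(t')$ forces the opposite.
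  \end{itemize}

  Let $Q$ be a class of $\sim_w$. If $g=h$, then set $X_Q=Q$. If $g=f$, then let $X_Q$ be the set of all $a\in K$ with $f_t(a)\in Q$ for some $t\in N$ extending $s\conc\langle w\rangle$. By the first observation, this then holds for all such $t$ with $a\in\dom(f_t)$. In both cases, the sets $X_Q$ partition $X$, and $Q<Q'$ implies
  \begin{equation}\label{equation:Ordered}
   X_Q<X_{Q'}\quad\text{and}\quad g_t[X_Q]<g_{t'}[X_{Q'}]\quad\text{for all $t,t'\in N$ extending $s\conc\langle w\rangle$.}
  \end{equation}

  Fix $Q$ with $X_Q\neq\emptyset$. Let $\dot{g}_Q$ be $\dot{f}_Q$ or $\dot{h}_Q$, according to the choice of $g$. For $t$ as above, the pairs that $e(t)$ forces into $\dot{g}_Q$ are exactly those of $g_t\rest X_Q$. By (D2), there is $u_0\in B$ such that $e(s*u_0)$ fixes ${\downarrow}\ran(\dot{g}_Q)$ and ${\uparrow}\ran(\dot{g}_Q)$. Set
  $$Y_Q ~ = ~ \bigcup\Set{g_t[X_Q]}{s*u_0\subseteq t\in N}.$$

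  We check that Lemma \ref{lemma:Subdivision} applies to $X_Q$, $Y_Q$ and the maps $g_{s*u}\rest X_Q$ with $u\supseteq u_0$. The assumption on the domains follows from (D1). If $b\in Y_Q$, then $e(t)$ forces $b\in\ran(\dot{g}_Q)$ for some $t\supseteq s*u_0$. By \eqref{equation:CatchUp} and the choice of $u_0$, no condition $e(s*u)$ with $u\supseteq u_0$ forces $b\notin{\downarrow}\ran(\dot{g}_Q)$, and none forces $b\notin{\uparrow}\ran(\dot{g}_Q)$. By (D3) and \eqref{equation:Truth}, the point $b$ therefore lies between two values of $g_{s*u}\rest X_Q$ as soon as $\lh(u)$ exceeds the indices of the two relevant dense sets.

  The lemma gives a partition of $X_Q$, together with sets $Y_J\subseteq Y_Q$ and nodes $u_J$. Statement (2) holds, because $g_t\rest X_Q$ is a partial embedding into $Y_Q$ for all $t\in N$ extending $s*u_J$. Since $J$ is bounded in $X_Q$ and $Y_J$ is bounded in $Y_Q$, we can find $l_J,l'_J\in Q$ as in (3). Finally, \eqref{equation:Ordered} shows that (1) remains true when we combine the partitions of all the sets $X_Q$.
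 \end{proof}

 Fix such a partition and such an assignment for every checkpoint in $N$.

 \begin{claim*}
  There is an embedding of $X$ into $Y$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Given $a\in X$, we define a strictly increasing continuous sequence of checkpoints $s_\alpha\in N$, starting with $s_0=\emptyset$. By the first claim, the unions taken at limit stages below $\kappa$ lie in $N$. If $s_\alpha$ is defined, then let $J_\alpha$ be the piece containing $a$ in the partition at $s_\alpha$. Let $Y_\alpha$, $u_\alpha$, $l_\alpha$ and $l'_\alpha$ be the objects assigned to this piece, and set
  $$\bar{J}_\alpha ~ = ~ \bigcap_{\beta\leq\alpha}J_\beta\qquad\text{and}\qquad\bar{Y}_\alpha ~ = ~ \bigcap_{\beta\leq\alpha}Y_\beta.$$
  By (2), we have $g_t[\bar{J}_\alpha]\subseteq\bar{Y}_\alpha$ for all $t\in N$ extending $s_\alpha*u_\alpha$. Any two points of $X$ lie in the domain of such a map $g_t$. Hence $\bar{Y}_\alpha$ is nonempty, and it has at least two points if $\bar{J}_\alpha$ does.

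  If $\bar{J}_\alpha=\{a\}$, then we stop and choose $\pi(a)\in\bar{Y}_\alpha$. Otherwise, (3) shows that the intervals $[l_\beta,l'_\beta]$ with $\beta\leq\alpha$ have two points in common. Therefore
  $$s_{\alpha+1} ~ = ~ (s_\alpha*u_\alpha)\conc\langle(l_\alpha,l'_\alpha)\rangle$$
  is a checkpoint, and it lies in $N$ by the first claim. Since $N$ has no cofinal branch, the recursion stops at some stage below $\kappa$. This defines $\pi:X\longrightarrow Y$.

  Let $a<_Xa'$. As long as these points lie in the same pieces, their recursions agree and neither of them stops. So the recursions reach a common checkpoint at which $a\in J$ and $a'\in J'$ for pieces $J<J'$. Then $\pi(a)\in Y_J$ and $\pi(a')\in Y_{J'}$, and (1) gives $\pi(a)<_Y\pi(a')$.
 \end{proof}

 Applying the last claim to both choices of $(g,X,Y)$, we obtain $F(x)=K\equiv L$. Since $x\notin A$, the theorem follows.
\end{proof}

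\section{Questions}

Every proof of the completeness of $\preceq$ given above passes through the relation $\sqsubseteq$. In the Cohen extensions of Corollary \ref{corollary:Equivalence}, the two relations are either both complete or both incomplete.

\begin{question}
 Does the completeness of $\preceq$ on $\LO$ imply the completeness of $\sqsubseteq$?
\end{question}

The proof of Theorem \ref{theorem:Positive} stores a set of sequences at each coordinate $\delta$. It does not show that one bit per coordinate suffices. So the following part of \cite[Question 11.4]{MottoRos} remains open; for weakly ineffable cardinals, the answer is positive by \cite{HKM}.

\begin{question}
 Is inclusion modulo the non-stationary ideal complete at every weakly compact cardinal?
\end{question}

Finally, the pasting argument of Section \ref{section:Embeddings} uses that different convex pieces of a linear order do not interact. This is no longer true for ordered algebraic structures.

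\begin{question}
 Is it consistent with $\mathrm{CH}$ that embeddability between real closed fields of size $\omega_1$ is not complete?
\end{question}

\end{document}
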